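# Exact heat distribution and a conventional fluctuation relation for the mixed Gauss–Lévy process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the energetics of a dragged, harmonically trapped particle driven by thermal noise and by an independent symmetric Lévy noise of index $0<\alpha<2$. For this model the work distribution is known and obeys an anomalous fluctuation relation, while the heat has been studied only numerically. We derive the joint generating function of heat and work at all times, and the long-time density of the heat released to the thermal bath, including its prefactor. For white noise the rate function is the Legendre transform of the ground state energy of an anharmonic oscillator, which for Gauss–Cauchy noise is solved by parabolic cylinder functions. We prove that this heat obeys the conventional fluctuation relation at the bath temperature, for fluctuations of every size, every initial distribution and every nonzero Lévy intensity. The same holds for an exponentially correlated Lévy force.

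## 1. Introduction

Heavy-tailed fluctuations occur in plasmas, in active media and in many other systems far from equilibrium. They are often modelled by adding a Lévy stable noise to a Langevin equation. Such a noise has infinite variance and no temperature, so one has to ask which results of stochastic thermodynamics survive. A central one is the conventional fluctuation relation (FR) [1]. For the heat $Q_t$ released to a bath at temperature $T$ (with $k_B=1$) it reads

$$\frac{P(Q_t=qt)}{P(Q_t=-qt)}=e^{qt/T+o(t)}. \tag{1}$$

We examine Eq. (1) for the overdamped dynamics

$$\dot x=-a(x-vt+c)+\sqrt{2T}\,\xi_G(t),\qquad \dot c=-rc+\xi_\alpha(t), \tag{2}$$

with $a,T>0$ and $r\ge0$. Here $\xi_G=\dot B$ is standard Gaussian white noise. The independent noise $\xi_\alpha=\dot L$ is symmetric and stable, $\langle e^{ikL_t}\rangle=e^{-\gamma t|k|^\alpha}$, with $\gamma>0$ and $0<\alpha<2$. For $\alpha=1$, Eq. (2) covers the white ($r=0$) and coloured ($r>0$) versions of the Gauss–Cauchy process of Kuśmierz, Rubi and Gudowska-Nowak [2].

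Earlier work gives two reasons to expect Eq. (1) to fail. First, it already fails for Gaussian noise. Van Zon and Cohen [3] showed that at $\gamma=0$ boundary terms spoil it for large $q$, in a way that depends on the initial ensemble [4]. Similar violations occur with a second bath or a Gaussian random force [5]. Second, under Lévy noise the work has power-law tails and the probability ratio tends to one [2,6,7]. A deformed FR has been proposed for this situation [8]. Shot noise also violates the work FR [9].

Less is known about heat. Reference [2] obtained the characteristic function of work in closed form, but found the heat distributions for $\gamma\neq0$ by simulation. Kanazawa, Sagawa and Hayakawa [10] treated heat conduction between athermal baths to first order in the higher noise cumulants, which do not exist for stable noise. Huang and Park [11] recently derived detailed FRs for the total entropy production of jump diffusions. That quantity includes the change of system entropy, which is a boundary term of the kind that can separate it from the heat.

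Here we solve the heat problem for Eq. (2). We prove that any amount of Lévy noise restores Eq. (1) for all real $q$, and we determine the $o(t)$ term up to $o(1)$.

Section 2 defines work and heat. Section 3 performs the thermal average, and Section 4 gives the exact finite-time solution. Long-time distributions and fluctuation relations are presented in Section 5 and summarized in Section 6. The longer derivations are in the Appendix.

## 2. Thermodynamic description

The distance $y=x-vt+c$ from the centre of the trap obeys

$$dy=-(ay+v)\,dt+\sqrt{2T}\,dB+dc,\qquad dc=-rc\,dt+dL. \tag{3}$$

The Markov state is $\mathbf z=y$ for $r=0$ and $\mathbf z=(y,c)$ for $r>0$. Its initial distribution is arbitrary, and independent of the noises.

Following Sekimoto [12], the heat released to the thermal bath is the Stratonovich integral

$$Q_t=\int_0^t(\dot x-\sqrt{2T}\xi_G)\circ dx=\int_0^t(a^2y^2-aT)\,ds-a\sqrt{2T}\int_0^t y\,dB. \tag{4}$$

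With $U=ay^2/2$, Itô's formula gives the energy balance

$$\Delta U=W_t+W^r_t-Q_t,\qquad W_t=-av\int_0^t y\,ds. \tag{5}$$

Here $W_t$ is the work of dragging, and $W^r_t=a\int y_{s-}dc+\frac a2\sum(\Delta c)^2$ is the energy injected by the Lévy source.

For $r=0$, Eq. (3) is the comoving-frame equation of [2], with $T=\sigma^2$. The Lévy jumps displace the particle relative to the trap, and $Q_t$ is the heat exchanged during the continuous motion.

For $r>0$, the term $-ac$ is an external Lévy force with correlation time $1/r$. Then $-Q_t$ is the "external noise" heat of [2] with a smoothed force. One cannot send $r\to\infty$ in this quantity at fixed white-noise intensity: a single impulse $\zeta$ dissipates $r^2\zeta^2/[2(a+r)]$, which diverges. We therefore keep $r$ finite.

Our main object is $G_t(\lambda)=\langle e^{-\lambda Q_t}\rangle$ for $0\le\lambda<1/T$.

## 3. Heat statistics for a given realization of the Lévy noise

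Write $y=Y+g$, where $Y$ solves Eq. (3) without thermal noise and $g_t=\sqrt{2T}\int_0^te^{-a(t-s)}dB_s$. Since $dx=-aY\,dt+dg$, we have

$$Q_t=S_t+X_t-\tfrac a2g_t^2,\qquad S_t=a^2\!\int_0^tY^2ds,\qquad X_t=a\!\int_0^tY\,(ag\,ds-dg). \tag{6}$$

Set $J_s=\int_s^te^{-a(s'-s)}Y_{s'}ds'$. Then $Y=aJ-\dot J$ and $X_t=a\sqrt{2T}\int_0^t(aJ+\dot J)\,dB$. For given $L$ and $\mathbf z_0$, the pair $(X_t,g_t)$ is centred Gaussian, with

$$\langle X_t^2\rangle=2TS_t-4Ta^3J_0^2,\qquad \langle X_tg_t\rangle=-2Tae^{-at}J_0,\qquad \langle g_t^2\rangle=\tfrac Ta(1-e^{-2at}).$$

A Gaussian integral, of the kind familiar from deterministic dragging [3], gives

$$\langle e^{-\lambda Q_t}\,|\,L,\mathbf z_0\rangle=d_t^{-1/2}\exp\Big\{-\lambda(1-T\lambda)\Big[S_t+\frac{2a^3T\lambda}{d_t}J_0^2\Big]\Big\}, \tag{7}$$

where $d_t=1-T\lambda(1-e^{-2at})$. Together with Jensen's inequality this yields

$$e^{-\lambda S_t}\le\langle e^{-\lambda Q_t}\,|\,L,\mathbf z_0\rangle\le(1-T\lambda)^{-1/2}e^{-\lambda(1-T\lambda)S_t}. \tag{8}$$

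Thus $G_t(\lambda)$ is finite on $[0,1/T)$, although the mean heat is infinite.

## 4. Analytical solutions for $\gamma\neq0$

The average over $L$ involves a quadratic functional of a stable process. We trade it for a functional of a Gaussian process, using the exchange of averages introduced for stable variables by Donati-Martin, Song and Yor [13]. Define

$$\kappa=\sqrt{2a\lambda(1-T\lambda)},\qquad b=a(1-2T\lambda). \tag{9}$$

Let $\beta$ be an auxiliary Brownian motion, and let $\mathbf k_s=(k_s,l_s)$ solve

$$dk=-(bk+\omega av)\,ds+\kappa\sqrt a\,d\beta,\qquad dl=-r(k+l)\,ds. \tag{10}$$

For $r=0$ we set $l\equiv0$ and drop this component. For all real $\omega$ and $\mathbf k_0$, Appendix A proves

$$\big\langle e^{-\lambda Q_t+i\omega W_t+i\mathbf k_0\cdot\mathbf z_t}\big\rangle_{\mathbf z_0}=e^{aT\lambda t}\Big\langle e^{\,i\mathbf k_t\cdot\mathbf z_0-\int_0^tV(\mathbf k_s)ds}\Big\rangle_{\mathbf k_0}, \tag{11}$$

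where $V(\mathbf k)=Tk^2+ivk+\gamma|k+l|^\alpha$.

Equation (11) determines the joint law of heat, work and the two endpoints at every time. For $\lambda=r=k_0=0$ the auxiliary path is deterministic, $k_s=-\omega v(1-e^{-as})$, and Eq. (11) reduces at $\alpha=1$ to the work formula of [2].

For the heat alone we put $\omega=0$. For $\lambda>0$ we rescale $\mathbf k=\kappa\mathbf u$, with $\mathbf u=(u,w)$. A change of measure (Appendix A) turns the right side of Eq. (11) into

$$\Big\langle\exp\Big\{T\lambda(u_t^2-u_0^2)+i\kappa\,\mathbf u_t\cdot\mathbf z_0-\int_0^t\big(\gamma\kappa^\alpha|u+w|^\alpha+iv\kappa u\big)ds\Big\}\Big\rangle_{\mathbf u_0}. \tag{12}$$

The average is now over the $\lambda$-independent process

$$du=-au\,ds+\sqrt a\,d\beta,\qquad dw=-r(u+w)\,ds.$$

Apart from a boundary factor, $\lambda$ enters only through $\kappa$, which is invariant under $\lambda\to1/T-\lambda$.

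For $r=0$, the generator of $u$ is $-e^{u^2/2}H_0e^{-u^2/2}$, where $H_0=\frac a2(-\partial_u^2+u^2-1)$. We therefore introduce the anharmonic oscillator

$$H=\frac a2\Big(-\frac{d^2}{du^2}+u^2-1\Big)+\gamma\kappa^\alpha|u|^\alpha+iv\kappa u. \tag{13}$$

The Feynman–Kac formula gives, for every $t>0$,

$$G_t(\lambda)=\int du\;e^{-tH}(0,u)\;e^{(T\lambda-1/2)u^2}\,\hat p_0(\kappa u), \tag{14}$$

where $\hat p_0(k)=\langle e^{iky_0}\rangle$. In the steady state, $\ln\hat p_0(k)=-ikv/a-Tk^2/(2a)-\gamma|k|^\alpha/(\alpha a)$.

As a check, at $\gamma=v=0$ the steady-state result is $G_t=[1-T^2\lambda^2(1-e^{-2at})]^{-1/2}$, as found in [2]. A related passage from a Cauchy generator to a Schrödinger operator is used for the Cauchy oscillator in [14].

## 5. Fluctuation relations

### 5.1. Heat released to the thermal bath

**Main result.** *Let $a,T,\gamma>0$, $0<\alpha<2$, $r\ge0$ and $v\in\mathbb R$, and take any initial distribution. There are real-analytic functions $E$ and $A>0$ on $(0,1/T)$, with $E$ independent of the initial distribution, such that:*

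*(i) Locally uniformly in $\lambda$, and for some $\delta>0$,*

$$G_t(\lambda)=e^{-tE(\lambda)}\big[A(\lambda)+O(e^{-\delta t})\big]. \tag{15}$$

*(ii) $E(\lambda)=E(1/T-\lambda)$ and $E''<0$. For small $\lambda$, with positive constants $C_1,C_2$,*

$$C_1\lambda^{\alpha/2}\le E(\lambda)\le C_2\lambda^{\alpha/2}. \tag{16}$$

*(iii) For every real $q$, the equation $E'(\lambda)=q$ has a unique solution $\lambda_q$. Put $I(q)=E(\lambda_q)-q\lambda_q$. Locally uniformly in $q$, the heat density satisfies*

$$P(Q_t=qt)=\frac{A(\lambda_q)+o(1)}{\sqrt{2\pi t\,|E''(\lambda_q)|}}\;e^{-tI(q)}\qquad(t\to\infty). \tag{17}$$

The proof is given in Appendices B–D. The symmetry in (ii) implies $\lambda_{-q}=1/T-\lambda_q$, and hence $I(-q)=I(q)+q/T$. It follows that, for all real $q$,

$$\boxed{\;\frac{P(Q_t=qt)}{P(Q_t=-qt)}=e^{qt/T}\left[\frac{A(\lambda_q)}{A(1/T-\lambda_q)}+o(1)\right].\;} \tag{18}$$

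This is Eq. (1) with its prefactor. The exponent does not depend on $\alpha$, $\gamma$, $r$ or the initial state.

Equation (16) explains why the van Zon–Cohen correction disappears. At $\gamma=0$ one has $E=v^2\lambda(1-T\lambda)$, with finite slopes $\pm v^2$ at the ends of the interval. For $|q|>v^2$ the saddle point leaves the interval, and singularities of the boundary terms can take over. For any $\gamma>0$ the slopes are infinite. The saddle point then stays inside $(0,1/T)$, where no boundary term is singular.

The rate function $I$ is positive, analytic, strictly convex and decreasing. By Eq. (16), it is of order $q^{-\alpha/(2-\alpha)}$ as $q\to\infty$.

### 5.2. Explicit rate function for white noise

For $r=0$, Appendix B shows that $E(\lambda)$ is the eigenvalue of $H$ with the smallest real part, and that it is real and simple. If $\varphi$ is its eigenfunction, then

$$A(\lambda)=\frac{\varphi(0)\int\varphi(u)\,e^{(T\lambda-1/2)u^2}\hat p_0(\kappa u)\,du}{\int\varphi(u)^2\,du}. \tag{19}$$

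For Gauss–Cauchy noise ($\alpha=1$), we complete the square in Eq. (13). Put

$$\zeta=2(\gamma+iv)\sqrt{\lambda(1-T\lambda)/a},\qquad \nu=E/a+\zeta^2/4.$$

The solution that decays on $u>0$ is the parabolic cylinder function $D_\nu(\sqrt2u+\zeta)$. For real $E$, the solution that decays on $u<0$ is the complex conjugate of $D_\nu(\sqrt2|u|+\zeta)$. Their Wronskian must vanish, so $E(\lambda)$ is the smallest real root of

$$\operatorname{Re}\Big[D_\nu'(\zeta)\,\overline{D_\nu(\zeta)}\Big]=0. \tag{20}$$

For general $\alpha$, both $|u|^\alpha$ and $u$ are $H_0$-bounded with relative bound zero. Analytic perturbation theory [15] therefore applies to the single eigenvalue near zero. By Eq. (16) this eigenvalue is $E$, and so

$$E(\lambda)\sim\Lambda\lambda^{\alpha/2}\quad(\lambda\to0),\qquad \Lambda=\gamma(2a)^{\alpha/2}\,\Gamma\big(\tfrac{1+\alpha}2\big)/\sqrt\pi .$$

The Legendre transform gives

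$$I(q)\sim\Big(1-\frac\alpha2\Big)\Lambda\Big(\frac{\alpha\Lambda}{2q}\Big)^{\alpha/(2-\alpha)}\qquad(q\to\infty). \tag{21}$$

For Cauchy noise this is $I(q)\sim a\gamma^2/(2\pi q)$.

### 5.3. Lévy noise counted as part of the bath

Reference [2] also considers $Q^{\rm int}_t=\Delta U-W_t$ for $r=0$, which counts the Lévy kicks as heat. This quantity behaves very differently.

In the steady state write $y_t=e^{-at}y_0+\chi$, with $\chi$ independent of $y_0$. Both variables have tails of index $\alpha$, and the tail amplitude of $\chi$ is $1-e^{-\alpha at}$ times that of $y_0$. We have

$$Q^{\rm int}_t=\tfrac a2\chi^2-\tfrac a2(1-e^{-2at})\,y_0^2+\big[ae^{-at}y_0\chi-W_t\big].$$

The first two terms are independent and have tails of index $\alpha/2$. The bracket has finite moments of every order below $\alpha$, so its tails are negligible in comparison. Hence, at fixed $t$,

$$\lim_{Q\to\infty}\frac{\operatorname{Prob}(Q^{\rm int}_t>Q)}{\operatorname{Prob}(Q^{\rm int}_t<-Q)}=\frac{1-e^{-\alpha at}}{(1-e^{-2at})^{\alpha/2}}. \tag{22}$$

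For Cauchy noise the limit is $\sqrt{\tanh(at/2)}$. Thus Eq. (18) is specific to the heat exchanged with the thermal bath.

## 6. Summary

We have extended the exact work statistics of the Gauss–Cauchy process to the joint statistics of heat and work, for every stability index and for white or exponentially correlated Lévy forcing. The heat released to the thermal bath has the asymptotic density (17) and obeys the conventional relation (18) on the whole real line. The same noise that makes the work FR anomalous removes the known violation of the heat FR.

The derivation relies on the linearity of the dynamics. For $r>0$ we characterize $E$ as the principal eigenvalue of a two-dimensional problem, without a closed form.

## Appendix A. Generating functions

For given $L$ and $\mathbf z_0$, the process $y$ is Gaussian with locally bounded mean. Novikov's criterion, applied on short intervals, shows that

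$$M_t=\exp\Big(\lambda a\sqrt{2T}\int_0^t y\,dB-T\lambda^2a^2\int_0^t y^2ds\Big)$$

is a martingale. By Eq. (4),

$$e^{-\lambda Q_t}=M_t\exp\Big(aT\lambda t-\tfrac12a\kappa^2\int_0^t y^2ds\Big).$$

By Girsanov's theorem, the weight $M_t$ replaces $-ay$ by $-by$ in Eq. (3) and leaves the law of $L$ unchanged. We work with this modified equation and linearize the remaining weight:

$$e^{-\frac12a\kappa^2\int_0^ty^2ds}=\Big\langle e^{\,i\kappa\sqrt a\int_0^ty_{t-s}d\beta_s}\Big\rangle_\beta .$$

Insert the variation-of-constants solutions for $y$ and $c$, and interchange the integrals. The stochastic Fubini theorem allows this because $\beta$ is independent of $(B,L)$. With $\mathbf k_s$ from Eq. (10),

$$\begin{aligned}&\mathbf k_0\cdot\mathbf z_t+\int_0^ty_{t-s}\,(\kappa\sqrt a\,d\beta_s-\omega av\,ds)\\&\quad=\mathbf k_t\cdot\mathbf z_0-v\int_0^tk_s\,ds+\sqrt{2T}\int_0^tk_{t-s}\,dB_s+\int_0^t(k+l)_{t-s}\,dL_s .\end{aligned}$$

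The exponential of $i$ times this expression has modulus one, so we may average first over $(B,L)$ at fixed $\beta$. The characteristic functional of the noises [2,16] contributes $\exp[-\int(Tk^2+\gamma|k+l|^\alpha)ds]$. This proves Eq. (11).

Now let $\omega=0$ and $\lambda>0$. The law of $k$ with relaxation rate $b$ has, relative to the law with rate $a$, the Girsanov density

$$\exp\Big\{\frac{T\lambda}{\kappa^2}(k_t^2-k_0^2)-aT\lambda t+T\int_0^tk^2ds\Big\}.$$

Its last two terms cancel the factors $e^{aT\lambda t}$ and $e^{-T\int k^2}$ in Eq. (11). This proves Eq. (12).

## Appendix B. Spectral gap and symmetry

Define the semigroup $\mathcal P^\lambda_tf(\mathbf z)=\langle e^{-\lambda Q_t}f(\mathbf z_t)\rangle_{\mathbf z}$ on bounded functions, with the supremum norm. By Eq. (8),

$$\|\mathcal P_t^\lambda\|\le(1-T\operatorname{Re}\lambda)^{-1/2}$$

in the strip $0<\operatorname{Re}\lambda<1/T$, and $\mathcal P_t^\lambda$ is norm-analytic there. Fix a real $\lambda$ in the strip. Below, $C$ and $C'$ denote positive constants that may change from line to line.

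**Compactness.** By Eq. (11) with $\omega=0$, the operator $\mathcal P_1^\lambda$ is represented in Fourier space by the kernel

$$K(\mathbf k,\mathbf k')=e^{aT\lambda}\rho(\mathbf k,\mathbf k')\,\big\langle e^{-\int_0^1V}\,\big|\,\mathbf k_0=\mathbf k,\ \mathbf k_1=\mathbf k'\big\rangle .$$

Here $\rho$ is the unit-time transition density of Eq. (10). It is a nondegenerate Gaussian, also for $r>0$ because $k$ drives $l$, and so it is bounded.

We claim that

$$N(\mathbf k):=\big\langle e^{-\int_0^1\operatorname{Re}V}\big\rangle_{\mathbf k}\le Ce^{-C'(k^2+|l|^\alpha)}. \tag{B1}$$

For $r>0$, solving the equation for $l$ gives, for $0\le s\le1$,

$$e^{-r}|l_0|\le|k_s+l_s|+|k_s|+r\int_0^1|k|.$$

Raising this to the power $\alpha$ and integrating yields $|l_0|^\alpha\le C(1+\int|k+l|^\alpha+\int k^2)$. Therefore, for all $r\geq0$,

$$\int_0^1\operatorname{Re}V\ge C'|l_0|^\alpha+\frac T2\Big(\int_0^1k\Big)^2-C.$$

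The variable $\int_0^1k$ is Gaussian, with fixed variance and with mean a nonzero multiple of $k_0$. This gives Eq. (B1).

Three consequences follow from Plancherel's theorem.

1. We have $\iint|K|^2\le C\int N<\infty$, so $\mathcal P_1^\lambda$ is a Hilbert–Schmidt operator on $L^2(d\mathbf z)$.
2. The Fourier transform of the measure $\mathcal P_1^\lambda(\mathbf z,\cdot)$ is bounded by $CN$, uniformly in $\mathbf z$. Hence $\mathcal P_1^\lambda$ maps $L^2$ boundedly into the bounded functions.
3. The function $\mathcal P_1^\lambda1$ is the Fourier transform of $K(0,\cdot)\in L^2$. Hence $\mathcal P_1^\lambda$ maps bounded functions boundedly into $L^2$.

**Positivity.** The kernel of $\mathcal P_1^\lambda$ in real space is positive almost everywhere. Indeed, the weight is positive, $c_1$ has a positive stable density, and $y_1$ is a nondegenerate Gaussian for given $L$.

Jentzsch's theorem [17] states that a compact integral operator on $L^2$ with such a kernel has a positive, algebraically simple eigenvalue, strictly larger in modulus than all others, with positive left and right eigenfunctions. Call this eigenvalue $e^{-E(\lambda)}$. By consequences 2 and 3, in the supremum norm,

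$$\mathcal P_n^\lambda=e^{-nE}\big[\Pi+O(e^{-\delta n})\big],\qquad \Pi f=\psi\,\mu(f). \tag{B2}$$

Here $\psi$ is bounded and everywhere positive, and $\mu$ is a finite positive measure with $\mu(\psi)=1$.

By analytic perturbation theory [15], Eq. (B2) holds uniformly in a complex neighbourhood of $\lambda$, with analytic $E$ and $\Pi$. Each $\mathcal P^\lambda_\tau$ commutes with $\Pi$, so $\mathcal P_\tau^\lambda\Pi=m(\tau)\Pi$. For real $\lambda$, the function $m$ is positive, multiplicative and bounded, so $m(\tau)=e^{-\tau E}$. This identity extends to complex $\lambda$ by analyticity.

Hence Eq. (B2) holds for noninteger times as well. Averaging over $\mathbf z_0$ proves (i), including for nearby complex $\lambda$, with $A=\mu(1)\langle\psi(\mathbf z_0)\rangle>0$.

**Symmetry.** For $n\ge2$, the trace $\operatorname{Tr}(\mathcal P_1^\lambda)^n$ is the absolutely convergent cyclic integral of $n$ kernels $K$. By the change of measure leading to Eq. (12), in the variables $\mathbf u$ the kernel is $e^{-T\lambda u^2}\mathcal M(\mathbf u,\mathbf u')e^{T\lambda u'^2}$, where $\mathcal M$ depends on $\lambda$ only through $\kappa$. The exponential factors cancel around the cycle. Since $\operatorname{Tr}(\mathcal P_1^\lambda)^n\sim e^{-nE}$, the function $E$ depends only on $\kappa$. This proves $E(\lambda)=E(1/T-\lambda)$.

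**The case $r=0$.** The same cancellation gives $\operatorname{Tr}(\mathcal P^\lambda_1)^n=\operatorname{Tr}e^{-nH}$ for all $n\ge2$. The operator $e^{-H}$ is Hilbert–Schmidt, because its kernel is bounded in modulus by the Mehler kernel of $e^{-H_0}$. Thus the two operators have the same nonzero eigenvalues, with multiplicities.

The symmetry $\varphi(u)\to\overline{\varphi(-u)}$ makes the spectrum of $H$ invariant under complex conjugation. Since $e^{-E}$ is simple, the corresponding eigenvalue of $H$ is real and equals $E$.

The kernel of $e^{-tH}$ is symmetric, so the spectral projector is $\varphi(u)\varphi(u')/\int\varphi^2$. By the Mehler bound, $e^{-\tau H}$ maps $e^{(T\lambda-1/2)u^2}\hat p_0(\kappa u)$ into $L^2$ for large $\tau$, and $e^{-H}(0,\cdot)\in L^2$. Inserting the projector in Eq. (14) gives Eq. (19).

## Appendix C. Behaviour at the ends of the interval

Choose a smooth function $h$ with compact support in $(0,1)$ such that

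$$\int h=\int he^{-rs}=0,\qquad \int(\dot h+ah)^2=\int(\dot h-ah)^2=1.$$

Integration by parts gives

$$Z:=\int_0^1(ah-\dot h)\,Y\,ds=\int_0^1h\,dc=\int_0^1\Big[h(s)-r\int_s^1h(s')e^{-r(s'-s)}ds'\Big]dL_s. \tag{C1}$$

The bracket is not identically zero, since a homogeneous Volterra equation has only the trivial solution. So $Z$ is a nondegenerate symmetric $\alpha$-stable variable, independent of the initial state. Its analogues $Z_j$ on the intervals $[j-1,j]$ are independent copies.

The Cauchy–Schwarz inequality gives $S_n\ge a^2\sum_{j\le n}Z_j^2$. The upper bound in Eq. (8) then yields, for small $\lambda$,

$$E(\lambda)\ge-\ln\big\langle e^{-\lambda(1-T\lambda)a^2Z^2}\big\rangle\ge C\operatorname{Prob}(|Z|>\lambda^{-1/2})\ge C_1\lambda^{\alpha/2}.$$

For the opposite inequality take $\mathbf z_0=0$. Let $\Omega$ be the event that $L$ has no jump of modulus above $R$ in $[0,t]$. Its probability is $e^{-CtR^{-\alpha}}$. Given $\Omega$, the process $L$ is a centred Lévy process with variance $C'R^{2-\alpha}$ per unit time.

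The process $Y$ is a bounded function plus the convolution of $dL$ with a square-integrable kernel. Hence $\langle S_t|\Omega\rangle\le Ct(1+R^{2-\alpha})$. The lower bound in Eq. (8) and Jensen's inequality give

$$E(\lambda)\le C\big[R^{-\alpha}+\lambda(1+R^{2-\alpha})\big].$$

Taking $R=\lambda^{-1/2}$ completes the proof of Eq. (16).

## Appendix D. Inversion of the generating function

We use the spectral method for local limit theorems [18]. It requires control of $G_t$ along the whole line $\lambda+i\eta$.

**Isolating a Gaussian mode.** On $[0,1]$, set $\mathcal N=\int_0^1(\dot h+ah)\,dB$. This is a standard normal variable, and

$$g_s=g'_s+\sqrt{2T}\,\mathcal N h(s),$$

with $g'$ independent of $\mathcal N$. Since $h(1)=0$, the endpoint $\mathbf z_1$ does not depend on $\mathcal N$. By Eqs. (6) and (C1),

$$Q_1=Q'+a\sqrt{2T}\,Z\mathcal N,$$

where $(Q',Z,\mathbf z_1)$ is independent of $\mathcal N$. Averaging over $\mathcal N$ gives

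$$|\mathcal P_1^{\lambda+i\eta}f|\le\mathcal R_\eta|f|,\qquad \mathcal R_\eta f(\mathbf z)=\big\langle e^{-\lambda Q_1-Ta^2\eta^2Z^2}f(\mathbf z_1)\big\rangle_{\mathbf z}. \tag{D1}$$

The positive operators $\mathcal R_\eta$ decrease as $|\eta|$ grows, and $\mathcal R_0=\mathcal P_1^\lambda$.

**Small $\eta$.** Convexity of the exponential gives $\mathcal R_\eta\le\mathcal R_0-\eta^2(\mathcal R_0-\mathcal R_1)$ for $|\eta|\le1$. The dominant eigenvalue of the right side is

$$e^{-E}-\eta^2\mu\big((\mathcal R_0-\mathcal R_1)\psi\big)+O(\eta^4).$$

The quantity $\mu((\mathcal R_0-\mathcal R_1)\psi)$ is strictly positive, because $Z\ne0$ almost surely. Hence there is $\varepsilon>0$ such that the spectral radius satisfies

$$\operatorname{spr}\mathcal R_\eta\le e^{-E(\lambda)-C\eta^2}\qquad(|\eta|\le\varepsilon). \tag{D2}$$

With Eq. (D1), this gives $\operatorname{Re}E(\lambda+i\eta)\ge E(\lambda)+C\eta^2$. In particular $E''(\lambda)<0$, which completes (ii).

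Concavity and Eq. (16) imply $E'(0^+)=+\infty$. By symmetry, $E'\to-\infty$ at $1/T$. So $\lambda_q$ exists and is unique for every real $q$.

**Large $\eta$.** Choose $p>1$ with $p\lambda<1/T$, and let $p'$ be the conjugate exponent. Hölder's inequality, Eq. (8) and the bounded density of $Z$ give

$$\|\mathcal R_\eta\|\le C\big\langle e^{-p'Ta^2\eta^2Z^2}\big\rangle^{1/p'}\le C|\eta|^{-1/p'}.$$

Fix an integer $j>p'$ and let $n=\lfloor t\rfloor\ge j$. For $|\eta|\ge\varepsilon$, Eq. (D1) and monotonicity give

$$|G_t(\lambda+i\eta)|\le C\|\mathcal R_\eta\|^j\,\|\mathcal R_\varepsilon^{\,n-j}\|.$$

The first factor is integrable in $\eta$, and Eq. (D2) controls the second. Thus, for some $\delta'>0$,

$$\int_{|\eta|\ge\varepsilon}|G_t(\lambda+i\eta)|\,d\eta=O\big(e^{-t(E(\lambda)+\delta')}\big). \tag{D3}$$

**Saddle point.** By Eq. (D3), $Q_t$ has a continuous density for large $t$, given by

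$$P(Q_t=qt)=\frac1{2\pi}\int G_t(\lambda_q+i\eta)\,e^{(\lambda_q+i\eta)qt}\,d\eta .$$

The region $|\eta|\ge\varepsilon$ contributes $O(e^{-t(I(q)+\delta')})$. For $|\eta|<\varepsilon$, with $\varepsilon$ small enough, we use Eq. (15) and

$$E(\lambda_q+i\eta)-(\lambda_q+i\eta)q=I(q)+\tfrac12|E''(\lambda_q)|\eta^2+O(\eta^3).$$

Rescaling $\eta$ by $t^{-1/2}$ and applying dominated convergence gives Eq. (17). All the operators involved are norm-continuous in $\lambda$, so the estimates are uniform for $\lambda_q$ in compact subsets of $(0,1/T)$. This proves (iii).
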